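\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\dv}{div}

\title[Hydrogen Uncertainty Principle and the trace-free Hessian]{On the sharp Hydrogen Uncertainty Principle and the trace-free Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp second order Hydrogen Uncertainty Principle in $\R^N$, $N\ge 4$, due to Cazacu-Flynn-Lam \cite{CFL} for $N\geq 5$ and to Huang-Ye \cite{HY} for $N=4$. The best constant and all extremal functions follow from one application of the Cauchy-Schwarz inequality, which pairs the trace-free Hessian of $u$ with an explicit matrix linear in $\nabla u$. The proof uses no spherical harmonics, Hardy inequalities or spectral theory. It also gives an exact formula for the remainder.
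\end{abstract}

\maketitle

\section{Introduction}

Uncertainty principles express that a function cannot concentrate without a cost in its derivatives. The version attached to the Coulomb potential, known as the Hydrogen Uncertainty Principle, explains the stability of the hydrogen atom, see \cite{LS}. Its classical proof takes one line:
\begin{align}\label{first}
\frac{N-1}{2}\int_{\R^N}\frac{w^2}{r}\,dx=-\int_{\R^N} w\,\p_r w\,dx\le \|\nabla w\|_2\|w\|_2,\quad \forall\; w\in C_c^\infty(\R^N),\ N\geq 2.
\end{align}
Here and below, functions are real valued, $r=|x|$, $\s=x/r$, $\p_r=\s\cdot\nabla$, and $\|\cdot\|_2$ is the norm of $L^2(\R^N)$.

\medskip
We are concerned with the second order analogue of \eqref{first}, whose best constant is
\begin{align*}
\HH_N:=\inf_{u\in W^{2,2}(\R^N),\,u\ne0}\frac{\|\Delta u\|_2\|\nabla u\|_2}{P(u)},\quad\mbox{where }\; P(u):=\int_{\R^N}\frac{|\nabla u|^2}{|x|}\,dx.
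\end{align*}
Applying \eqref{first} to each component of $\nabla u$ gives only $\HH_N\ge\frac{N-1}{2}$. Cazacu-Flynn-Lam \cite{CFL} showed that $\HH_N=\frac{N+1}{2}$ when $N\ge5$, and conjectured the same value for $2\le N\le4$. Chen-Tang \cite{CT} disproved this for $N=2,3$. The last case $N=4$ was settled by Huang-Ye, whose result \cite[Theorem 1.1]{HY} is the following.

\begin{thm}\label{main}
Let $N\ge4$. Then $\HH_N=\frac{N+1}{2}$. More precisely,
\begin{align}\label{HyUP}
\|\Delta u\|_2\|\nabla u\|_2\ge\frac{N+1}{2}\int_{\R^N}\frac{|\nabla u|^2}{|x|}\,dx,\quad\forall\; u\in W^{2,2}(\R^N),
\end{align}
with equality if and only if $u(x)=\alpha(1+\beta r)e^{-\beta r}$ for some $\alpha\in\R$ and $\beta>0$.
\end{thm}

The earlier proofs known to us all expand $u$ in spherical harmonics. In \cite{CFL}, the modes are estimated by weighted Hardy inequalities, and the bound for the first nonradial mode is too weak when $N=4$. Huang-Ye pass to an additive form of \eqref{HyUP} and treat separately the modes of degree $0$, $1$ and at least $2$, using Hardy inequalities with power and exponential weights. More recently, Jleli-Samet \cite{JS} recovered the value of $\HH_N$ by expanding the mode of degree one in Laguerre functions and estimating a Hilbert-Schmidt operator.

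\medskip
Our aim is to prove Theorem \ref{main} in the same way as \eqref{first}. The starting observation is that the expected extremal functions satisfy
$$\nabla^2u=\frac{u_r}{r}\,I-\beta u_r\,\s\otimes\s,\quad\mbox{where }\; u_r=\p_ru.$$
The term with the singular coefficient $r^{-1}$ is a multiple of the identity, so it disappears when we remove the trace. Nothing is lost by doing so, since the $L^2$ norm of the trace-free Hessian is a fixed multiple of $\|\Delta u\|_2$. Let $T=\nabla u-u_r\s$ be the tangential part of the gradient. We introduce the matrix fields
\begin{align}\label{AB}
A=\nabla^2u-\frac{\Delta u}{N}I,\qquad B=u_r\Big(\s\otimes\s-\frac IN\Big)+\frac t2\big(\s\otimes T+T\otimes\s\big),
\end{align}
and the constants
\begin{align}\label{tk}
t=1+\frac{2}{N(N-1)},\qquad \kappa_N=\frac{Nt^2}{2(N-1)}.
\end{align}
The first term of $B$ is dictated by the extremal functions. The second vanishes for radial $u$, so its coefficient is at our disposal, and $t$ is chosen to make the $L^2$ product of $A$ and $B$ a multiple of $P(u)$. Theorem \ref{main} then follows from the Cauchy-Schwarz inequality, and the assumption $N\ge4$ enters only through $\kappa_N<1$.

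As a by-product, we get the remainder in the additive form of \eqref{HyUP}, in every dimension $N\geq 2$.

\begin{thm}\label{identity}
Let $N\ge2$, $u\in W^{2,2}(\R^N)$ and $\beta\in\R$. Then
\begin{align}\label{id}
\|\Delta u\|_2^2+\beta^2\|\nabla u\|_2^2-(N+1)\beta P(u)=\frac{N}{N-1}\|A+\beta B\|_2^2+(1-\kappa_N)\beta^2\|T\|_2^2.
\end{align}
\end{thm}

Expanding a well chosen square is an established route to sharp inequalities of this kind. It is used in \cite{C, CFL1} at first order, and by Duong-Nguyen \cite{DN} and Hu-Liu-Zou \cite{HLZ} for Heisenberg inequalities of second and higher order. These last two works are the closest to ours in method, and squares containing the full Hessian appear in \cite{DN1}. The use of the trace-free Hessian is familiar from the Lichnerowicz-Obata theorem, and formula \eqref{Rellich} below is the classical Rellich-Morawetz identity. To our knowledge, what is new here is the pairing of the two matrices in \eqref{AB}.

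\smallskip
Section 2 contains the only computation needed. Theorems \ref{main} and \ref{identity} are proved in section 3.

\section{Preliminaries}

For matrices we write $X:Y=\sum_{i,j}X_{ij}Y_{ij}$ and $|X|^2=X:X$. Since $\s\cdot T=0$, we have $|\nabla u|^2=u_r^2+|T|^2$.

\begin{lem}\label{key}
Let $N\ge2$ and $u\in W^{2,2}(\R^N)$. With the notation \eqref{AB}--\eqref{tk},
\begin{align}
\|A\|_2^2&=\frac{N-1}{N}\,\|\Delta u\|_2^2,\label{AA}\\
\|B\|_2^2&=\frac{N-1}{N}\Big(\|u_r\|_2^2+\kappa_N\|T\|_2^2\Big),\label{BB}\\
-\int_{\R^N}A:B\,dx&=\frac{N-1}{N}\cdot\frac{N+1}{2}\,P(u).\label{ABint}
\end{align}
\end{lem}

\begin{proof}
We have $|A|^2=|\nabla^2u|^2-\frac1N(\Delta u)^2$, and $\|\nabla^2u\|_2=\|\Delta u\|_2$ by Plancherel's theorem. This is \eqref{AA}. The matrices $\s\otimes\s-\frac IN$ and $\s\otimes T+T\otimes\s$ are trace-free and orthogonal to each other, with squared norms $\frac{N-1}{N}$ and $2|T|^2$. This gives \eqref{BB}.

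\smallskip
For \eqref{ABint}, assume first $u\in C_c^\infty(\R^N)$ and let $x\ne0$. From $\p_r\s=0$ and $\p_r\nabla u=(\nabla^2u)\s$, we get $\p_ru_r=\s\cdot(\nabla^2u)\s$ and $T\cdot\p_rT=T\cdot(\nabla^2u)\s$. As $B$ is trace-free,
\begin{align}\label{point}
A:B=\nabla^2u:B=\frac12\,\p_r(u_r^2)+\frac t2\,\p_r|T|^2-\frac1N\,u_r\Delta u.
\end{align}
Moreover $\nabla u_r=\p_r\nabla u+T/r$, so that
\begin{align}\label{Rellich}
u_r\Delta u=\dv(u_r\nabla u)-\frac12\,\p_r|\nabla u|^2-\frac{|T|^2}{r}.
\end{align}
Insert \eqref{Rellich} in \eqref{point} and integrate, using
$$\int_{\R^N}\p_rf\,dx=-(N-1)\int_{\R^N}\frac fr\,dx\quad\mbox{for }\; f=u_r^2 \;\mbox{ and }\; f=|T|^2.$$
The origin contributes nothing, because $\nabla u$ is bounded and the boundary terms on $\{r=\varepsilon\}$ are therefore $O(\varepsilon^{N-1})$. We obtain
\begin{align*}
-\int_{\R^N}A:B\,dx=\frac{N^2-1}{2N}\int_{\R^N}\frac{u_r^2}{r}\,dx+\frac{(N-1)(Nt+1)-2}{2N}\int_{\R^N}\frac{|T|^2}{r}\,dx.
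\end{align*}
By \eqref{tk}, $(N-1)(Nt+1)-2=N^2-1$, hence \eqref{ABint} holds on $C_c^\infty(\R^N)$.

\smallskip
Finally, $u\mapsto A$ and $u\mapsto B$ are bounded linear maps from $W^{2,2}$ to $L^2$. If $u_n\in C_c^\infty(\R^N)$ converges to $u$ in $W^{2,2}$, then \eqref{ABint} applied to $u_n-u_m$ shows that $r^{-1/2}\nabla u_n$ is a Cauchy sequence in $L^2$. Its limit must be $r^{-1/2}\nabla u$, so \eqref{ABint} passes to the limit.
\end{proof}

\section{Hydrogen uncertainty principle}

\subsection{Sharp inequality for $N\ge4$}
We prove Theorem \ref{main}. For $N\ge4$ we have $t\le\frac76$ and $\frac{N}{2(N-1)}\le\frac23$, so
$$\kappa_N\le\frac23\cdot\frac{49}{36}=\frac{49}{54}<1.$$
By Lemma \ref{key} and the Cauchy-Schwarz inequality,
\begin{align}\label{chain}
\begin{split}
\frac{N+1}{2}P(u)&=-\frac{N}{N-1}\int_{\R^N}A:B\,dx\\
&\le\frac{N}{N-1}\|A\|_2\|B\|_2=\|\Delta u\|_2\Big(\|u_r\|_2^2+\kappa_N\|T\|_2^2\Big)^{1/2}\\
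&\le\|\Delta u\|_2\|\nabla u\|_2.
\end{split}
\end{align}
This is \eqref{HyUP}.

\medskip
We turn to the equality case, and may assume $u\ne0$. Then $\nabla u\neq 0$ and $\Delta u\neq 0$ in $L^2$ by Plancherel's theorem, hence $A\neq0$ and $B\neq 0$. As $\kappa_N<1$, equality holds throughout \eqref{chain} if and only if
$$T=0\quad\mbox{and}\quad A+\beta B=0\;\mbox{ for some }\beta>0.$$
The sphere being connected, $T=0$ means that $u=v(r)$, where $v\in W^{2,2}_{\rm loc}(0,\infty)$. For such a function, $\nabla^2u=\frac{v'}{r}I+\big(v''-\frac{v'}{r}\big)\s\otimes\s$, so
$$A+\beta B=\Big(v''-\frac{v'}{r}+\beta v'\Big)\Big(\s\otimes\s-\frac IN\Big).$$
This vanishes exactly when $r^{-1}e^{\beta r}v'$ is constant, that is, when $v=\alpha(1+\beta r)e^{-\beta r}+c$ with $\alpha,c\in\R$. The condition $u\in L^2(\R^N)$ forces $c=0$.

Conversely, $u=\alpha(1+\beta r)e^{-\beta r}$ has gradient $-\alpha\beta^2xe^{-\beta r}$, so it belongs to $W^{2,2}(\R^N)$. It satisfies $T=0$ and $A+\beta B=0$, and thus gives equality. In particular $\HH_N=\frac{N+1}{2}$. \qed

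\subsection{The remainder, and estimates for $N=2$ and $3$}
To prove Theorem \ref{identity}, expand the square and apply Lemma \ref{key}:
$$\frac{N}{N-1}\|A+\beta B\|_2^2=\|\Delta u\|_2^2-(N+1)\beta P(u)+\beta^2\Big(\|u_r\|_2^2+\kappa_N\|T\|_2^2\Big).$$
Adding $(1-\kappa_N)\beta^2\|T\|_2^2$ to both sides gives \eqref{id}. \qed

\begin{rem}
We have $\kappa_2=4$ and $\kappa_3=\frac43$, so the last term of \eqref{id} has a negative coefficient precisely in the two dimensions where \eqref{HyUP} is false. The first two lines of \eqref{chain} remain valid there and yield $\HH_N\ge\frac{N+1}{2\sqrt{\kappa_N}}$, that is, $\HH_2\ge\frac34$ and $\HH_3\ge\sqrt3$. These bounds are not sharp, and they are weaker than those of \cite{HY}. The exact constants $\HH_2\approx0.8448$ and $\HH_3\approx1.8235$ are characterized in \cite{HY1, JS}.
\end{rem}

\end{document}
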